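# A short proof of the finitary coloring theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd, Schramm and Wilson determined the optimal tail of the coding radius of a proper coloring of $\mathbb Z^d$ that is a finitary factor of an iid process. For $d\ge2$ it is a tower function with four or more colors and a power law with three. We give a short, self-contained proof. The main simplification is an explicit 4-coloring by two parities, which removes the geometric adjustment step of earlier constructions. For three colors, comparing two cylinders gives the lower bound $\mathbb P(R>r)\ge 1/(44(r+1))$ directly.

## 1. Introduction

Write $|\cdot|$ for the $\ell^1$ norm and $B(v,r)=\{u\in\mathbb Z^d:|u-v|\le r\}$. A *$q$-coloring* is a random element $X$ of $\{1,\dots,q\}^{\mathbb Z^d}$ in which neighbors almost surely have different colors.

The coloring is *ffiid* if $X=F(Y)$, where $Y$ is a family of iid vertex labels, $F$ is measurable and commutes with translations, and the *coding radius* $R=R(Y)$ is almost surely finite. Here $R(y)$ is the least integer $r\ge0$ such that $F(y')_0=F(y)_0$ for every $y'$ that agrees with $y$ on $B(0,r)$.

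Put $\operatorname{tower}(0)=1$ and $\operatorname{tower}(n+1)=e^{\operatorname{tower}(n)}$. For real $r\ge0$, put $\operatorname{tower}(r)=\operatorname{tower}(\lfloor r\rfloor)$. We prove both main theorems of Holroyd, Schramm and Wilson [12, Theorems 1 and 2].

**Theorem A.** *Let $d=1$ and $q\ge3$, or $d\ge2$ and $q\ge4$. There are $c,C>0$, depending only on $d$ and $q$, such that:*

*(i) some ffiid $q$-coloring of $\mathbb Z^d$ satisfies $\mathbb P(R>r)\le1/\operatorname{tower}(cr)$ for all $r\ge0$;*

*(ii) every ffiid $q$-coloring of $\mathbb Z^d$ satisfies $\mathbb P(R>r)\ge1/\operatorname{tower}(Cr)$ for all $r\ge0$.*

**Theorem B.** *Let $d\ge2$.*

*(i) For some $\alpha>0$, some ffiid 3-coloring of $\mathbb Z^d$ satisfies $\mathbb P(R>r)<r^{-\alpha}$ for all $r>0$.*

*(ii) Every ffiid 3-coloring of $\mathbb Z^d$ satisfies $\mathbb P(R>r)\ge\frac1{44(r+1)}$ for all $r\ge0$. In particular, $\mathbb ER=\mathbb ER^2=\infty$.*

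As in [12], our constructions commute with all isometries of $\mathbb Z^d$. In B(ii), the conclusion of [12] is only $\mathbb ER^2=\infty$. Theorem A is printed there with strict inequalities, although both sides equal 1 at $r=0$. After a change of constants, ours are strict wherever the right side is less than 1.

### Previous proofs and what is new

**Four colors.** This is the step that [12] calls the most elaborate part of A(i). That proof places boxes around the points of a net. An auxiliary long-range coloring schedules a greedy choice of radii that keeps parallel faces apart, and a lemma on slabs then bounds the monochromatic clusters. Brandt et al. [3] found essentially the same technique independently. Gao and Jackson [7] obtain a continuous 4-coloring from their theory of marker regions.

We show that the faces need not be kept apart. Equal cubes work however they overlap, by a pigeonhole argument (Lemma 1). The auxiliary coloring, the choice of radii and the slab lemma all disappear, and the coloring is the single formula (1). Nets, packing bounds and coloring by parity are already used in [12], and related ideas are used for fractional coloring in [2].

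**Tower tails.** The proof in [12] uses Linial's set systems [14] to build infinitely many imperfect colorings, which it stitches together by color elimination. We instead iterate one fixed map, a version of the Cole–Vishkin digit reduction [5, 10]. Every iterate is a proper coloring, and one greedy pass finishes the construction (Lemma 2). The digit reduction is classical. The simplification lies in this way of using it.

**The lower bound for three colors.** The proof in [12] combines the height function with covariance estimates, tail triviality and a minimization problem in $L^2$. Grebík and Rozhoň [11] later showed that the optimal exponent is 1. Their speed-up theorem turns an $o(1/r)$ tail on $\mathbb Z^2$ into a tower tail, which the earlier results exclude.

Section 5 reaches order $1/r$ directly, by a first-moment computation. The height function is classical, and related obstructions appear in [3, 4, 8]. To my knowledge, this computation and the 4-coloring above are new.

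**The remaining two parts.** For these I claim no new idea, and include the shortest arguments I know. Part A(ii) goes back to Linial [14] and Naor [15], and Section 4 follows Alon–Feldheim [1] and Laurinharju–Suomela [13]. For B(i), Section 6 is a direct version of the "toast" method [6, 9, 11], with scales as in [12]. It needs neither the family tree nor the graph of checkerboard patterns used in [12]. It does not attain the tail $r^{-1+o(1)}$ of [11].

No result from these papers is assumed below.

**Convention.** Each construction is a rule that reads labels in growing balls around a vertex and stops when it knows the color. The stopping radius bounds $R$. If the rule never stops, or reads two equal real labels, it outputs color 1. These events have probability zero. No rule refers to an origin or a preferred direction, so all of them commute with isometries.

## 2. Four colors from a net

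Fix
$$M=2\cdot4^d+1,\qquad Q_v=\{u\in\mathbb Z^d:\|u-v\|_\infty\le M\}.$$
A *net* is a set $S\subset\mathbb Z^d$ such that distinct points of $S$ are at $\ell^\infty$-distance greater than $M$, and the cubes $Q_s$, $s\in S$, cover $\mathbb Z^d$.

Given a net, call an edge of $\mathbb Z^d$ a *seam* if some cube $Q_s$, $s\in S$, contains exactly one of its endpoints. The *seam component* of $v$ is the set of vertices reachable from $v$ along seams, including $v$ itself.

**Lemma 1.** *The seam component of $v$ lies within $\ell^\infty$-distance $M-1$ of $v$.*

*Proof.* Otherwise, follow a path of seams from $v$ until it first reaches $\ell^\infty$-distance $M$. This path stays in $Q_v$. For some coordinate $i$, it crosses at least $M$ different hyperplanes $x_i=k+\frac12$ with $k\in\mathbb Z$.

Each crossing enters or leaves a cube $Q_s$ that meets $Q_v$. So each of these hyperplanes has the form $x_i=s_i\pm(M+\frac12)$ with $s\in S\cap(v+[-2M,2M]^d)$. The box $v+[-2M,2M]^d$ is a union of $4^d$ boxes of side $M$, each containing at most one point of $S$. Hence there are at most $2\cdot4^d<M$ such hyperplanes, a contradiction. ∎

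Now give the vertices distinct real labels. Let $s(v)$ be the point with the smallest label in the nonempty set $S\cap Q_v$. Let $w(v)$ be the point with the smallest label in the seam component of $v$. Define
$$X_v=\bigl(\,|v-s(v)|\bmod2,\ \ |v-w(v)|\bmod2\,\bigr)\in\{0,1\}^2.\tag{1}$$

This is a proper 4-coloring. Indeed, if $u$ and $v$ are neighbors, their distances to any fixed vertex have opposite parities, and there are two cases.

- If $uv$ is not a seam, then $S\cap Q_u=S\cap Q_v$. Thus $s(u)=s(v)$, and the first bits differ.
- If $uv$ is a seam, then $w(u)=w(v)$, and the second bits differ.

By Lemma 1, $X_v$ is determined by the restrictions of $S$ and the labels to $v+[-2M,2M]^d$.

## 3. Tower tails: proof of Theorem A(i)

**Lemma 2.** *Let $G$ be a countable graph with degrees at most $\Delta$, where $\Delta\ge1$, and with iid labels $U_v$ uniform on $[0,1)$. There is a rule, commuting with automorphisms, that almost surely colors $G$ properly with $1,\dots,\Delta+1$ so that the vertices of color 1 form a maximal independent set.*

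*Moreover, there are $K,L$ depending only on $\Delta$ with the following property. For every vertex $v$ and integer $n\ge0$, with probability at least $1-L/\operatorname{tower}(n)$ the rule finds the color of $v$ from the labels within distance $(2n+1)K$.*

*Proof.* List the sets of at most $\Delta$ positive integers in nondecreasing order of their largest element, with the empty set first. Let $\langle A\rangle\ge1$ be the position of $A$ in this list. Then
$$A\subset\{1,\dots,n\}\quad\Longrightarrow\quad\langle A\rangle\le(n+1)^\Delta.\tag{2}$$

Number binary digits $1,2,\dots$ moving away from the binary point. Suppose $a>b$ are both positive integers or both in $[0,1)$. Let $\delta(a,b)$ be the position of the most significant digit at which they differ. In that position $a$ has a 1 and $b$ has a 0. Define
$$x^0_v=U_v,\qquad x^{t+1}_v=\langle A^t_v\rangle,\qquad A^t_v=\{\delta(x^t_v,x^t_u):u\sim v,\ x^t_u<x^t_v\}.$$
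The value $x^t_v$ depends only on labels within distance $t$ of $v$.

*Each $x^t$ is a proper coloring.* This holds almost surely for $t=0$. If $u\sim v$ and $x^t_u<x^t_v$, then $\delta(x^t_v,x^t_u)$ belongs to $A^t_v$. It does not belong to $A^t_u$, which contains only positions where $x^t_u$ has a 1. So $x^{t+1}_u\ne x^{t+1}_v$.

*The values quickly become small.* By (2), $x^1_v>(n+1)^\Delta$ requires a neighbor's label to share its first $n$ digits with $U_v$. This has probability at most $\Delta2^{-n}$. Hence $\mathbb Ex^1_v\le L$ for some finite $L=L(\Delta)$.

For $t\ge1$, (2) gives $x^{t+1}_v\le g(x^t_v)$, where $g(x)=(2+\log_2x)^\Delta$. Since $g$ is increasing and $g(g(x))=o(\ln x)$, there is an integer $K\ge1$ such that $g(g(x))\le\max(K,\ln x)$ for all $x\ge1$. Applying this $n$ times shows that $x^1_v\le\operatorname{tower}(n)$ implies $x^{2n+1}_v\le K$. By Markov's inequality,
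$$\mathbb P(x^{2n+1}_v>K)\le L/\operatorname{tower}(n).\tag{3}$$

*Color greedily.* At time $(t-1)K+a$, where $t\ge1$ and $1\le a\le K$, every uncolored vertex $v$ with $x^t_v=a$ takes the least positive integer not already taken by a neighbor.

Neighbors never act simultaneously, since $x^t$ is proper. So the resulting coloring is proper and uses colors at most $\Delta+1$. A vertex receives a color other than 1 only if it has a neighbor of color 1.

By induction, the state of a vertex after time $i$ depends only on labels within distance $i$. By (3), a given vertex is colored by time $(2n+1)K$ with probability at least $1-L/\operatorname{tower}(n)$. In particular, almost surely every vertex is eventually colored. ∎

*Proof of Theorem A(i).* For $d=1$, apply Lemma 2 to $\mathbb Z$ to get a 3-coloring.

For $d\ge2$, apply it to the graph on $\mathbb Z^d$ that joins distinct vertices at $\ell^\infty$-distance at most $M$. The vertices of color 1 form a net, so (1) gives a 4-coloring. To compute $X_0$ we need the net only on $[-2M,2M]^d$. A union bound gives
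$$\mathbb P\bigl(R>dM((2n+1)K+2)\bigr)\le(4M+1)^dL/\operatorname{tower}(n).$$

In both cases there are constants $a,b$ with $\mathbb P(R>an)\le b/\operatorname{tower}(n)$ for all $n\ge1$. For large $n$ the right side is at most $1/\operatorname{tower}(n-1)$. Thus $\mathbb P(R>r)\le1/\operatorname{tower}(r/(2a))$ for all $r$ beyond some $r_*$. Choose $0<c\le1/(2a)$ with $cr_*<1$. For $r\le r_*$ the required bound is then trivial. ∎

## 4. Proof of Theorem A(ii)

Both lower bounds use the following truncation. Fix an ffiid $q$-coloring $X=F(Y)$ and an integer $r\ge0$, and put $\varepsilon=\mathbb P(R>r)$. For a label configuration $y$, let $f_0(y)=F(y)_0$ if $R(y)\le r$, and $f_0(y)=*$ otherwise. Define $f_v$ by translation. Then:

- $f_v(y)$ depends only on the labels in $B(v,r)$;
- $f_v(Y)=*$ with probability $\varepsilon$, and otherwise $f_v(Y)=X_v$.

We need the classical bound on the chromatic number of shift graphs.

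**Lemma 3.** *Let $\varphi$ be a function on increasing $k$-tuples from $\{1,\dots,N\}$ that takes at most $\operatorname{tower}(j)$ values. If $N>\operatorname{tower}(j+k-1)$, there are $i_0<\dots<i_k$ with $\varphi(i_0,\dots,i_{k-1})=\varphi(i_1,\dots,i_k)$.*

*Proof.* For $k=1$ this is the pigeonhole principle. For $k>1$, put
$$\psi(i_1,\dots,i_{k-1})=\{\varphi(i_1,\dots,i_{k-1},i):i_{k-1}<i\le N\}.$$
This function takes at most $\operatorname{tower}(j+1)$ values. By induction, $\psi(i_0,\dots,i_{k-2})=\psi(i_1,\dots,i_{k-1})$ for some $i_0<\dots<i_{k-1}$. The value $\varphi(i_0,\dots,i_{k-1})$ belongs to the first set, hence to the second. This supplies $i_k$. ∎

Group the labels into the iid *slices* $Z_i=(Y_{(i,z)})_{z\in\mathbb Z^{d-1}}$, and put $k=2r+1$. Then $f_{ie_1}(Y)=\Phi(Z_{i-r},\dots,Z_{i+r})$ for a function $\Phi$ with at most $q+1\le\operatorname{tower}(q)$ values.

Take $N=\lfloor\operatorname{tower}(2r+q)\rfloor+1$. By Lemma 3, at least one of the events
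$$\Phi(Z_{i_0},\dots,Z_{i_{k-1}})=\Phi(Z_{i_1},\dots,Z_{i_k}),\qquad1\le i_0<\dots<i_k\le N,$$
always occurs. There are at most $2^N$ of them. Each has probability $\mathbb P(f_0(Y)=f_{e_1}(Y))$, which is at most $\varepsilon$ because $X$ is proper. Since $N\le\operatorname{tower}(2r+q+1)$,
$$\mathbb P(R>r)\ge2^{-N}>1/\operatorname{tower}(2r+q+2).$$

As $R$ is an integer, this proves A(ii) with $C=q+4$ for all real $r\ge1$. For $r=0$, the variables $f_0(Y)$ and $f_{e_1}(Y)$ are iid and almost surely do not share a true color. So each is $*$ almost surely. Thus $\mathbb P(R>0)=1$, which covers $0\le r<1$. ∎

## 5. Two cylinders: proof of Theorem B(ii)

Let $q=3$ and $d\ge2$, and keep $r$, $\varepsilon$ and $f$ from Section 4. All paths below lie in the plane spanned by $e_1$ and $e_2$.

In a proper 3-coloring, the *increment* along an oriented edge is the number $\pm1$ that is congruent to the color difference modulo 3. Suppose a path of length $n$ begins and ends with the same color. The sum of its increments is congruent to $0$ modulo 3 and to $n$ modulo 2, so it lies in $3n+6\mathbb Z$. In particular, the sum is zero around a unit square, and hence around every rectangle.

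For an oriented edge $uv$, let $h_{uv}(y)\in\{-1,0,1\}$ be congruent to $f_v(y)-f_u(y)$ modulo 3, with $h_{uv}(y)=0$ if either value is $*$. Let $h_\gamma$ be the sum along a path $\gamma$. The variable $h_{uv}(Y)$ differs from the increment of $X$ with probability at most $2\varepsilon$, and then only by 1. Therefore
$$\mathbb E|h_\gamma(Y)|\le2\varepsilon\cdot\operatorname{length}(\gamma)\quad\text{whenever $\gamma$ bounds a rectangle.}\tag{4}$$

Put $\mu=\mathbb Eh_{0e_1}(Y)\in[-1,1]$ and $m=2r+1$. We claim that
$$\operatorname{dist}\bigl(n(\mu-3),6\mathbb Z\bigr)\le11n\varepsilon\qquad\text{for }n\in\{2m,2m+1\}.\tag{5}$$

To prove this, form labels $Y'$ by repeating the slices $Z_0,\dots,Z_{n-1}$ periodically. Thus $Y'$ lives on a cylinder of circumference $n$. On any $n$ consecutive slices it has the same law as $Y$.

Let $H_0$ and $H_m$ be the sums of $h(Y')$, from left to right, along the rows $[0,n]\times\{0\}$ and $[0,n]\times\{m\}$. They are independent because $m>2r$. Both have mean $n\mu$, because each term involves at most $2r+2\le n$ consecutive slices.

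Add the counterclockwise sums of $h(Y')$ around the rectangles $[0,m]\times[0,m]$ and $[m,n]\times[0,m]$. The common side cancels, and the two outer vertical sides cancel by periodicity. What remains is $H_0-H_m$.

Each of the two rectangle sums involves at most $(n-m+1)+2r=n$ consecutive slices, so (4) applies to it. The total perimeter is $2n+4m\le4n$. By independence and Jensen's inequality,
$$\mathbb E|H_0-n\mu|\le\mathbb E|H_0-H_m|\le8n\varepsilon.$$

With probability at least $1-n\varepsilon$, the bottom row of $f(Y')$ contains no $*$. It is then almost surely properly colored, since the pair of values on each edge has the same law as under $Y$. Its two ends have the same color, so $H_0\in3n+6\mathbb Z$. Every real number is within 3 of that set, and hence
$$\mathbb E\operatorname{dist}(H_0,3n+6\mathbb Z)\le3n\varepsilon.$$
The last two displays and the triangle inequality give (5).

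Finally, subtract the two cases of (5). Since $|\mu|\le1$,
$$2\le\operatorname{dist}(\mu-3,6\mathbb Z)\le11(4m+1)\varepsilon=(88r+55)\varepsilon.$$
Thus $\mathbb P(R>r)\ge1/(44(r+1))$ for integers $r\ge0$, and therefore for all real $r\ge0$. Summing over integers gives $\mathbb ER=\infty$. ∎

## 6. Proof of Theorem B(i)

We again cover $\mathbb Z^d$ by finite sets and color by the parity of the distance to a center. This time an independent set meets every edge that leaves one of the sets, so one extra color suffices.

Diameters below are in the $\ell^1$ metric. Write $A^{+k}$ for the set of vertices within distance $k$ of $A$.

**Pieces.** Let $r_j=13^j$ for $j\ge0$. Independently for each $j\ge1$ and each vertex, give the vertex a *$j$-mark* with probability $r_j^{-d}$. The label of a vertex is its list of marks. A *$j$-center* is a $j$-marked vertex with no other $j$-mark within distance $5r_j$.

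The events $E_j$ that $B(0,r_j)$ contains a $j$-center are independent. This ball contains at most one $j$-center, so
$$\mathbb P(E_j)=|B(0,r_j)|\,r_j^{-d}\,(1-r_j^{-d})^{|B(0,5r_j)|-1}\ge\eta$$
for some $\eta=\eta(d)>0$.

Start with $D_0=\varnothing$. For a $j$-center $s$, let the level-$j$ *piece* $P_{j,s}$ be the connected component of $s$ in $B(s,r_j)\cup D_{j-1}$. Put
$$D_j=D_{j-1}\cup\bigcup_sP_{j,s}^{+3}.$$
Almost surely some $E_j$ occurs. By translation invariance, almost surely every vertex lies in a piece.

We claim that
$$P_{j,s}^{+3}\subset B(s,2r_j),\quad\text{and every component of $D_j$ has diameter at most }4r_j.\tag{6}$$
By induction, adding to a set all components of $D_{j-1}$ that meet or neighbor it increases its radius about $s$ by at most $4r_{j-1}+1$. Do this to $B(s,r_j)$, obtaining $P_{j,s}$, and then do it to $P_{j,s}^{+3}$. The resulting set has radius at most $r_j+8r_{j-1}+5\le2r_j$. For different $j$-centers these sets are more than $r_j$ apart, so they are components of $D_j$. All other components of $D_j$ are components of $D_{j-1}$. This proves (6).

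**Walls.** From each edge leaving $P_{j,s}$, select the endpoint at even distance from $s$. The selected vertices form the *wall* of the piece. The union of all walls is an independent set, for three reasons.

- The vertices of one wall have the same parity.
- Different walls of the same level are far apart, by (6).
- The outer endpoint of an edge leaving a level-$j$ piece is not in $D_{j-1}$. So a level-$j$ wall is at distance at least 3 from every lower piece, and at least 2 from every lower wall.

**Colors.** Give all wall vertices color 3. For any other vertex $v$, take the piece $P_{j,s}$ of lowest level containing it, which is unique by (6). Give $v$ color 1 or 2 according to the parity of $|v-s|$. Two neighbors outside the walls belong to exactly the same pieces, so they get different colors.

**Coding radius.** The labels in $B(v,7r_j)$ determine whether $v$ is in $D_j$, whether it is in a level-$j$ wall, and which level-$j$ piece, if any, contains it. Indeed, by (6), only $j$-centers in $B(v,2r_j)$ matter, and the marks in $B(v,7r_j)$ identify them. Their pieces are determined by $D_{j-1}\cap B(v,4r_j)$. By induction, this set is determined by the labels within distance $4r_j+7r_{j-1}\le7r_j$ of $v$.

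On $E_j$ the origin lies in a level-$j$ piece, and hence in no higher wall. So $R\le7r_j$ on $E_j$, and
$$\mathbb P(R>7\cdot13^n)\le(1-\eta)^n.$$
This gives $\mathbb P(R>r)\le Cr^{-\beta}$ for some $C,\beta>0$, which is the form of bound that the proof in [12] establishes.

### Removing the prefactor

To obtain $\mathbb P(R>r)<r^{-\alpha}$ for *all* $r>0$, it suffices to arrange also that $\mathbb P(R>1)<1$, and then take $\alpha$ small. We do this by adding a level 0.

Give each vertex an independent 0-mark with small probability $p>0$. Let $I$ be the set of 0-marked vertices with no 0-marked neighbor. Give $I$ color 3, so that $R\le1$ whenever $0\in I$, and start from $D_0=I^{+2}$. Call a vertex *$j$-bad* if it lies in a component of $D_0$ of diameter greater than $4r_{j-1}$. Discard each $j$-center $s$ for which $B(s,2r_j)$ contains a $j$-bad vertex.

The proof of (6) uses only components of $D_{j-1}$ that meet $B(s,2r_j)$. So (6) still holds, with an exception for components of $D_j$ that are also components of $D_0$. Walls stay at distance at least 2 from $I$, so the coloring is proper. Whether $s$ is discarded is determined within distance $2r_j+4r_{j-1}+4\le5r_j$ of $s$, so the locality argument is unchanged. Thus $R\le7r_j$ whenever $E_j$ holds and $B(0,3r_j)$ has no $j$-bad vertex.

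A $j$-bad vertex starts a self-avoiding path in $D_0$ with $\ell=2r_{j-1}$ vertices. Put $b=|B(0,4)|$. Any such path contains at least $\ell/b$ vertices at mutual distances greater than 4, and each of them needs a 0-mark within distance 2. So, for $p$ small, a given vertex is $j$-bad with probability at most $(2d)^\ell(bp)^{\ell/b}\le2^{-\ell}$. Using the levels $n<j\le2n$, we obtain
$$\mathbb P(R>7r_{2n})\le(1-\eta)^n+\sum_{j>n}|B(0,3r_j)|\,4^{-r_{j-1}}.$$
The right side decays exponentially in $n$, so the power law persists. This proves B(i) as stated. ∎
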